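\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HR}{\otimes_{\mathrm{HR}}}
\newcommand{\fun}{\mathbin{\#}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{On the tensor products of props}
\author{Claude}
\date{Autonomous unpublished manuscript}

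\begin{document}

\begin{abstract}
Hackney and Robertson made the category of colored props into a closed symmetric monoidal category. We determine the tensor products of all biclosed monoidal structures on this category. Those which create no new scalars are in bijection with the Arf submonoids of $\N$, and each is symmetric in exactly one way. The others form a proper class, described by commutative monoids and associative rings. The Hackney--Robertson product is terminal among all of them, and it is the only one which extends the Boardman--Vogt tensor product.
\end{abstract}
\maketitle

\section{Introduction}

Hackney and Robertson proved that the category $\Prop$ of colored props is closed symmetric monoidal, for a product $\HR$ which extends the Boardman--Vogt tensor product of operads \cite[\S 3]{hr}. This paper strengthens that existence theorem to a classification. We list the tensor products of all biclosed monoidal structures on $\Prop$ (Theorem~\ref{T:main}), with no assumption about the unit, symmetry, or compatibility with operads. Those which create no new scalars correspond to the Arf submonoids of $\N$ (Theorem~\ref{T:arf}). The product $\HR$ is terminal among all biclosed structures, and it is characterized by its value on a single pair of objects (Theorem~\ref{T:unique}).

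Here a monoidal structure $\odot$ is \emph{biclosed} if all functors $\R\odot-$ and $-\odot\R$ have right adjoints. Two structures are \emph{isomorphic} if the identity functor underlies a strong monoidal functor between them.

The category of small categories has exactly two biclosed structures \cite{flk}. The product of two arrows is a square with two paths $u$ and $v$ around it, and one either imposes $u=v$ or does not. Props offer two more possibilities. One can identify a horizontal power of $u$ with the same power of $v$, and one can let them differ by a scalar. We will show that nothing else can happen, and then decide which of the resulting products are associative.

\subsection{Conventions on props}
A \emph{prop} $\T$ is a small permutative category whose monoid of objects is free on a set $\col\T$ of colors.\footnote{This is the description in \cite[\S 2]{hr}. In particular the empty word has an identity, although the axioms listed in \cite[\S 1]{hr} do not mention it.} A \emph{strict functor} is a strict symmetric monoidal functor, and a map of props is a strict functor taking colors to colors. We use the following facts from \cite[\S 2, Appendix A]{hr}. The category $\Prop$ is cocomplete. Its inclusion into the category $\Perm$ of permutative categories and strict functors is a left adjoint. The operations of a free prop are the isomorphism classes of acyclic graphs decorated by the generators.

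We write $s\phi$ and $t\phi$ for the source and target words of an operation, $\circ$ and $\circ_h$ for vertical and horizontal composition, and $\phi^k$ for the $k$th \emph{horizontal} power. A \emph{scalar} is an endomorphism of the empty word. Scalars form a commutative monoid $\Sc\T$, which we write additively, and we put $m\cdot\phi=m\circ_h\phi$. A commutative monoid is the same thing as a prop without colors. An operation of a coproduct $\R\sqcup\SSS$ is a pair consisting of an operation of each summand between the corresponding subwords.

Let $\Ab\T$ be the commutative monoid generated by the operations of $\T$, where both compositions become addition and all permutations, including identities, become $0$. A function of operations is \emph{additive} if it factors through a homomorphism on $\Ab\T$. Tensor products of commutative monoids are taken over $\N$.

When relations are imposed on a prop, two operations become equal exactly when they are joined by a chain of \emph{steps}. A step replaces $y\circ(x\circ_h\id)\circ z$ by $y\circ(x'\circ_h\id)\circ z$, where $x=x'$ or $x'=x$ is one of the relations. Call a prop \emph{balanced} if every operation has as many inputs as outputs. In a balanced prop, a relation between operations with $k$ inputs has no effect on operations with fewer than $k$ inputs. We use this whenever we read off scalars from a presentation.

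Finally, $E$ is the free prop on one color, so that its operations are the permutations. Coproducts of copies of $E$ are called \emph{discrete}. The prop $A$ is free on an arrow $\iota\colon0\to1$, and $J$ is free on an isomorphism between two colors.

\subsection{Definition of the tensor products}
As in \cite[\S 3]{hr}, let $\R\fun\SSS$ be the prop with colors $a\otimes c$, for $a\in\col\R$ and $c\in\col\SSS$, generated by operations $\phi\otimes c$ and $a\otimes\psi$, subject only to the condition that $-\otimes c$ and $a\otimes-$ be maps of props. We extend this notation from colors to words by horizontal composition. The product of two words is thus a rectangular array of colors, and we suppress the permutations which pass between different orderings of an array. Put
\begin{align*}
u(\phi,\psi)&=(t\phi\otimes\psi)\circ(\phi\otimes s\psi),\\
v(\phi,\psi)&=(\phi\otimes t\psi)\circ(s\phi\otimes\psi).
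\end{align*}
The prop $\R\HR\SSS$ is the quotient of $\R\fun\SSS$ by all relations $u(\phi,\psi)=v(\phi,\psi)$.

\begin{defn}\label{D:product}
Let $M$ be a commutative monoid and let $\Lambda\subset\N_{>0}\times M\times M$. Write $\br{\phi,\psi}_m$ for the scalar $m\otimes\phi\otimes\psi$ of the prop
\begin{equation}\label{E:free}
(\R\fun\SSS)\sqcup(M\otimes\Ab\R\otimes\Ab\SSS).
\end{equation}
We define $\R\otimes_{M,\Lambda}\SSS$ to be the quotient of \eqref{E:free} by the relations
\begin{equation}\label{E:interchange}
\br{\phi,\psi}_\lambda\cdot u(\phi,\psi)^k=\br{\phi,\psi}_\mu\cdot v(\phi,\psi)^k
\end{equation}
for all operations $\phi,\psi$ and all $(k,\lambda,\mu)\in\Lambda$.
\end{defn}

The \emph{degree} of an element $x=(k,\theta)$ of $\N\times M$ is $|x|=k$.

\begin{defn}
Let $M$ be an abelian group. A submonoid $K\subset\N\times M$ is \emph{Arf} if $0$ is its only element of degree zero, and
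\[ x+y-z\in K\quad\text{whenever } x,y,z\in K\text{ and }|x|,|y|\ge|z|. \]
A pair $(M,K)$ is \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(I)] $M$ is any commutative monoid and $K=\{0\}$.
\item[(II)] $M$ is an abelian group, $K\ne\{0\}$ is an Arf submonoid of $\N\times M$, and $M$ admits the structure of an associative ring, not necessarily unital, in which
\begin{equation}\label{E:ring}
\theta m=m\theta=km\quad\text{for all }(k,\theta)\in K\text{ and }m\in M.
\end{equation}
\end{enumerate}
The multiplication is not part of the data: an isomorphism of pairs is an additive isomorphism $M\to M'$ carrying $K$ onto $K'$. We write $\otimes_{M,K}$ for the product defined by the triples $(k,0,\theta)$ with $(k,\theta)\in K$ and $k>0$.
\end{defn}

\begin{thm}\label{T:main}
Every biclosed monoidal structure on $\Prop$ has unit $E$, and its tensor product is naturally isomorphic to $\otimes_{M,K}$ for an admissible pair $(M,K)$, which is unique up to isomorphism. Conversely, for every admissible pair, $\otimes_{M,K}$ is the tensor product of a biclosed monoidal structure.
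\end{thm}

The monoid $M$ is recovered as $\Sc(A\odot A)$. When it vanishes, the associator and the braiding are determined as well.

\begin{thm}\label{T:arf}
The assignment $K\mapsto\otimes_{0,K}$ is a bijection from the Arf submonoids of $\N$ to the isomorphism classes of biclosed monoidal structures on $\Prop$ with $\Sc(A\odot A)=0$. Each of these structures has exactly one braiding, and it is a symmetry.
\end{thm}

For general $M$, Theorem~\ref{T:assoc} identifies the associators with the solutions of an equation in an explicitly presented commutative monoid. We do not list these solutions. They include all bijective set-theoretic solutions of the pentagon equation (Example~\ref{X:pentagon}).

\subsection{Examples of tensor products}

\begin{example}
We have $\otimes_{0,\{0\}}=\fun$ and $\otimes_{0,\N}=\HR$. The nonzero Arf submonoids of $\N$ are the positive multiples of the classical Arf numerical semigroups \cite{arf,rggb}. For $K=d\N$ with $d\ge1$, an algebra over $\R\otimes_{0,K}\SSS$ in complex vector spaces has actions of $\R$ and $\SSS$ whose operations interchange up to $d$th roots of unity. The submonoid generated by $3$ and $5$ is not Arf, and correspondingly $u^3=v^3$ and $u^5=v^5$ force $u^7=v^7$.
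\end{example}

\begin{example}
Let $M$ be a unital ring and $K=\{(k,k1)\mid k\in\N\}$. Then operations interchange up to the invertible scalars $\br{\phi,\psi}_1$. For $M=\Z$ or $\Z/n$ this structure is symmetric, by Proposition~\ref{P:braid}.
\end{example}

\begin{example}
Let $M$ be a vector space over $\Z/2$ with zero multiplication, and let $K=\{0\}\cup(2\N_{>0}\times M)$. By Proposition~\ref{P:braid}, every automorphism $\tau$ of $M$ gives a braiding, which is a symmetry exactly when $\tau^2=\id$. So $\Prop$ has a proper class of pairwise non-isomorphic closed symmetric monoidal structures. It also has closed braided structures whose braiding is not a symmetry.
\end{example}

\subsection{Relationship with operads and categories}
Let $F$ be the left adjoint of the forgetful functor from props to colored operads. We regard categories as operads, so that $A=F[1]$. Hackney and Robertson show that $F(\mathcal O\otimes_{BV}\mathcal P)\cong F\mathcal O\HR F\mathcal P$ for all operads $\mathcal O$ and $\mathcal P$ \cite[\S 3]{hr}.

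\begin{thm}\label{T:unique}
Let $\odot$ be a biclosed monoidal structure on $\Prop$. There is exactly one natural transformation $\odot\to\HR$, and it commutes with the unitors and associators. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] This transformation is an isomorphism.
\item[(b)] $F\mathcal O\odot F\mathcal P\cong F(\mathcal O\otimes_{BV}\mathcal P)$ for all operads $\mathcal O$ and $\mathcal P$.
\item[(c)] $A\odot A\cong F([1]\times[1])$.
\item[(d)] The map $J\odot A\to E\odot A$ is faithful.
\end{enumerate}
\end{thm}

Since $J\to E$ is an equivalence, no other biclosed product preserves equivalences of props.

The closest earlier classification is that of Foltz, Lair and Kelly \cite{flk}. We owe to them the strategy of finding the unit and then studying the products of generators through their cocompositions. The same strategy has been applied to reflexive graphs \cite{gk}. Hovey found proper classes of closed symmetric monoidal structures on some module categories \cite{hovey}. Analogues of $\fun$ and $\HR$ for operads are studied in \cite{em,ggv}, an analogue of $\HR$ for properads in \cite{hry}, and the relation of $\HR$ to smash products in \cite{had}. We know of no earlier classification or uniqueness theorem for props.

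\subsection{Corollas and partial maps}
Let $C_{n,m}$ be the free prop on an operation $\iota$ with $n$ inputs and $m$ outputs, all of distinct colors. Put $C_N=C_{N,N}$, always with $N\ge1$, so that $C_1=A$. Every prop is a coequalizer of free props, and $E$ is a retract of $A$. Hence these \emph{corollas} generate $\Prop$ under colimits.

Let $C_N^L$ consist of $L$ copies of $C_N$ glued end to end. Its colors lie in \emph{levels} $0,\dots,L$. Let $\Delta\colon C_N\to C_N^L$ pick out the composite of the generators. Let $\pi_x\colon C_N^L\to C_N$ send the $x$th generator to $\iota$ and the others to identities. Then $\pi_x\Delta=\id$.

\begin{lem}\label{L:center}
The identity functor of $\Prop$ has only one natural endomorphism.
\end{lem}
\begin{proof}
Such an endomorphism is the identity on $E$, so it fixes all colors. If $(n,m)\neq(0,0)$, then $\iota$ is the only operation of $C_{n,m}$ with its source and target. So all operations other than scalars are fixed. A scalar $z$ of $\T$ is fixed because $z\cdot\id_a$ is fixed in $\T\sqcup E$, where $a$ is the new color.
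\end{proof}

A \emph{partial map} is a strict functor between props which sends each color to a color or to the empty word. For $N\ge n,m$, the \emph{erasing map} $e\colon C_N\to C_{n,m}$ sends $\iota$ to $\iota$, and sends the last $N-n$ inputs and the last $N-m$ outputs to the empty word. Let $D\subset C_N$ be the discrete prop on the erased colors, and let $\star$ be the terminal prop. A map out of $\star$ makes a color coherently isomorphic to the empty word, so
\begin{equation}\label{E:pad}
C_N\sqcup_D\star\cong C_{n,m}\sqcup\star.
\end{equation}
The initial prop is a zero object of $\Perm$, so cokernels make sense there.

\begin{lem}\label{L:erase}
Let $\odot\colon\Prop\times\Prop\to\Prop$ preserve colimits in each variable.
\begin{enumerate}
\item[(a)] The functor $\odot$ extends to partial maps, and natural transformations between such functors remain natural. The same holds in any number of variables.
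\item[(b)] If $e,e'$ are erasing maps out of $C_N$ which erase $D,D'$, then $e\odot e'$ is the cokernel in $\Perm$ of
\[ (D\odot C_N)\sqcup(C_N\odot D')\to C_N\odot C_N. \]
\end{enumerate}
\end{lem}
\begin{proof}
The projection $\R'\sqcup\star\to\R'$ is fully faithful, so a partial map $f\colon\R\to\R'$ lifts uniquely to a map of props $\hat f\colon\R\to\R'\sqcup\star$. For a cocontinuous endofunctor $\Phi$, define $\Phi f$ to be $\Phi\hat f$ followed by the projection $\Phi\R'\sqcup\Phi\star\to\Phi\R'$. The lift of $gf$ is $\hat f$ followed by the map which is $\hat g$ on $\R'$ and the inclusion on $\star$. So the definition is functorial, and it is natural in $\Phi$. Applying it in each variable gives (a).

Apply $\Phi$ to \eqref{E:pad} and take the cokernel of the map from $\Phi\star$. This shows that $\Phi e$ is the cokernel of $\Phi D\to\Phi C_N$. Using this in each variable in turn gives (b), since $D\odot e'$ is a cokernel and hence an epimorphism.
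\end{proof}

\section{The tensor products are closed}

Fix any pair $(M,\Lambda)$ as in Definition~\ref{D:product}, and write $\otimes$ for $\otimes_{M,\Lambda}$.

\begin{prop}\label{P:closed}
It suffices to impose \eqref{E:interchange} for $\phi$ and $\psi$ in generating sets. We have $E\otimes\SSS=\SSS=\SSS\otimes E$, and the functors $-\otimes\SSS$ and $\SSS\otimes-$ have right adjoints.
\end{prop}
\begin{proof}
Fix a map from \eqref{E:free} to a prop $\T$, an operation $\psi$, and a triple in $\Lambda$. We claim that the operations $\phi$ for which \eqref{E:interchange} holds in $\T$ form a subprop containing all colors. For a permutation $\phi$, both scalars vanish and $u=v$. Both $u$ and $v$ respect horizontal composition. For a vertical composite $\phi'\circ\phi$, put $x=\phi\otimes s\psi$ and $y=\phi'\otimes t\psi$. Then
\begin{align*}
u(\phi'\circ\phi,\psi)&=u(\phi',\psi)\circ x,\\
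v(\phi',\psi)\circ x&=y\circ u(\phi,\psi),\\
y\circ v(\phi,\psi)&=v(\phi'\circ\phi,\psi).
\end{align*}
Taking $k$th powers and using additivity of the scalars proves the claim. The same holds in the other variable. This gives the first assertion, and also the assertion about $E$, since $\Ab E=0$.

Now define a prop $\mathcal H$ whose colors are the maps $\SSS\to\T$. An operation $f_1\cdots f_n\to g_1\cdots g_m$ consists of an arbitrary family of operations $f_1c\cdots f_nc\to g_1c\cdots g_mc$ of $\T$, indexed by $c\in\col\SSS$, and a homomorphism $M\otimes\Ab\SSS\to\Sc\T$. Both compositions are pointwise on the families and add the homomorphisms. Maps $\R\to\mathcal H$ are the same as maps from \eqref{E:free} to $\T$, and whether \eqref{E:interchange} holds for $\phi$ depends only on the image of $\phi$ in $\mathcal H$. By the claim, applied to the identity of $\mathcal H$, the operations satisfying all the relations form a subprop of $\mathcal H$. This subprop represents $\Prop(-\otimes\SSS,\T)$.

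The other variable follows, since $\SSS\otimes_{M,\Lambda}\R\cong\R\otimes_{M,\Lambda^{\mathrm{rev}}}\SSS$, where $\Lambda^{\mathrm{rev}}$ is obtained by exchanging $\lambda$ and $\mu$.
\end{proof}

In a product of two corollas we write $u$ and $v$ for $u(\iota,\iota)$ and $v(\iota,\iota)$. Thus $C_N\otimes C_N$ is the quotient of $(C_N\fun C_N)\sqcup M$ by the relations $\lambda\cdot u^k=\mu\cdot v^k$, and its monoid of scalars is $M$.

Arbitrary strict functors $f$ and $g$ between props induce a strict functor $f\otimes g$, given by
\[ \phi\otimes c\mapsto f\phi\otimes gc,\qquad a\otimes\psi\mapsto fa\otimes g\psi,\qquad\br{\phi,\psi}_m\mapsto\br{f\phi,g\psi}_m. \]
Indeed, these formulas carry the relation for $(\phi,\psi)$ to the relation for $(f\phi,g\psi)$. For partial maps they agree with the extension in Lemma~\ref{L:erase}.

The \emph{saturation} $\overline\Lambda$ is the set of all triples, with $k>0$, for which $\lambda\cdot u^k=\mu\cdot v^k$ holds in $A\otimes A$. Every operation of every prop is the image of $\iota$ under a strict functor out of $A$. Therefore $\otimes_{M,\overline\Lambda}=\otimes_{M,\Lambda}$.

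\begin{lem}\label{L:nat}
Natural transformations $\otimes_{M,\Lambda}\to\otimes_{M',\Lambda'}$ correspond bijectively to homomorphisms $h\colon M\to M'$ carrying $\Lambda$ into $\overline{\Lambda'}$. The transformation fixes the generators of $\R\fun\SSS$ and sends $\br{\phi,\psi}_m$ to $\br{\phi,\psi}_{hm}$.
\end{lem}
\begin{proof}
These formulas define a transformation for each such $h$. Conversely, a transformation is the identity when either variable is $E$, by Lemma~\ref{L:center}. So it fixes the generators of $\R\fun\SSS$. On the scalars of $C_N\otimes C_N$ it is a homomorphism $h_N\colon M\to M'$, and $h_1$ carries $\Lambda$ into $\overline{\Lambda'}$. Naturality for $e\colon C_N\to A$ gives $h_N=h_1$. Any two operations are images of $\iota$ under partial maps out of some $C_N$, so the formula for $\br{\phi,\psi}_m$ follows.
\end{proof}

\begin{lem}\label{L:arf}
Let $M$ be a group. The saturated sets $\Lambda$ are exactly the sets
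\[ \{(k,\lambda,\mu)\mid k>0,\ (k,\mu-\lambda)\in K\}, \]
where $K\subset\N\times M$ is an Arf submonoid.
\end{lem}
\begin{proof}
Scalars can be cancelled, so a saturated set has this form for a subset $K$ whose degree zero part is $\{0\}$. Consider any such $K$. A step applied to $m\cdot(w_1\circ_h\dots\circ_hw_n)$, with each $w_i\in\{u,v\}$, changes any $k$ of the letters $u$ to $v$ and adds $\theta$ to $m$, for some $(k,\theta)\in K$, or does the reverse. Record the number of letters $v$ and the scalar. We see that $u^n=\theta\cdot v^n$ holds exactly when there is a walk from $0$ to $w=(n,\theta)$, with increments in $\pm K$, whose degrees stay between $0$ and $|w|$. Saturation means that the endpoint of every such walk lies in $K$.

If $|x|,|y|\ge|z|$, then $0,\ x,\ x-z,\ x-z+y$ is such a walk. So saturation implies the Arf condition, including closure under addition.

Conversely, let $K$ be Arf, and take a shortest such walk to $w\ne0$. Consecutive increments in the same direction could be merged. So the increments are $x_1,-x_2,x_3,\dots,x_r$, with $x_i\in K$ and $r$ odd. Suppose $r\ge3$. The degree bounds give $|x_2|\le|x_1|$ and $|x_{r-1}|\le|x_r|$, so the minimum of the $|x_i|$ is attained at some $i$ with $1<i<r$. Then $x_{i-1}-x_i+x_{i+1}\in K$, and three increments can be replaced by one. This is a contradiction, so $r=1$ and $w\in K$.
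\end{proof}

\section{There are no other closed products}

Fix a biclosed monoidal structure $\odot$ with unit $I$. It preserves colimits in each variable. The goal of this section is the following.

\begin{thm}\label{T:shape}
We have $I\cong E$, and $\odot\cong\otimes_{M,\Lambda}$ for some pair $(M,\Lambda)$.
\end{thm}

\subsection{Colors and the unit}

\begin{lem}\label{L:colors}
If $\Phi\colon\Prop\to\Set$ preserves colimits, then the natural map $\col\R\times\Phi E\to\Phi\R$ is a bijection.
\end{lem}
\begin{proof}
Both sides preserve colimits, so it suffices to treat corollas. By \eqref{E:pad}, after cancelling the summand $\Phi\star$, it suffices to treat $C_N$.

The inclusions of the inputs and of the outputs of $C_N$ have retractions, so $\Phi$ takes them to injections. Their images are disjoint, since there is a map $C_N\to\star\sqcup\star$ sending inputs and outputs to different summands. Finally, let $z\in\Phi C_N$. Its image under $\Phi\Delta$ lies in one of the two copies of $\Phi C_N$ which cover the pushout $\Phi C_N^2$. Applying the map $\pi_x$ which collapses that copy shows that $z$ comes from the inputs or from the outputs.
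\end{proof}

It follows that $\col(\R\odot\SSS)\cong\col\R\times\col\SSS\times\col(E\odot E)$. Since $I\odot E\cong E$, both $I$ and $E\odot E$ have exactly one color. Thus $\col(\R\odot\SSS)=\col\R\times\col\SSS$. The unique map $E\to I$ gives natural maps
\begin{equation}\label{E:counit}
E\odot\R\to\R\leftarrow\R\odot E,
\end{equation}
which are the identity on colors.

\begin{prop}\label{P:gen}
The prop $\R\odot\SSS$ is generated by its scalars and by the images of the maps from $E\odot\SSS$ and $\R\odot E$ induced by the colors of $\R$ and $\SSS$.
\end{prop}

The proof is in Section~\ref{S:gen} of the appendix, and uses only what has been established so far.

\begin{prop}
The unit $I$ is isomorphic to $E$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{P:gen} to $I\cong I\odot I$. As $E\odot I\cong E\cong I\odot E$, every operation of $I$ has the form $m\cdot\sigma$, with $m$ a scalar and $\sigma$ a permutation. We claim that the operation determines $\sigma\in\Sigma_N$.

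By Proposition~\ref{P:gen} for $I\odot C_N$, the map $E\odot C_N\to C_N$ is surjective. Choose a preimage $\tilde\iota$ of $\iota$. The map classifying $m\cdot\sigma$ factors as $C_N\to NE\sqcup C_{0,0}\to I$, where $NE$ is discrete on $N$ colors, and the first map identifies inputs with outputs according to $\sigma$. Applying $E\odot-$ gives
\[ E\odot C_N\to N(E\odot E)\sqcup(E\odot C_{0,0})\to E\odot I\cong E. \]
The prop $E\odot C_{0,0}$ has no colors. In the middle term, the source and target of the image of $\tilde\iota$ each contain every color exactly once. So this image is a horizontal composite of unary operations and a scalar, followed by $\sigma$. Its image in $E$ is therefore $\sigma$, which proves the claim.

Thus $m\cdot\sigma\mapsto\sigma$ is a map $I\to E$. An endomorphism $f$ of $I$ gives a natural endomorphism $f\odot-$ of the identity functor, whose component at $I$ is $f$. By Lemma~\ref{L:center}, the only endomorphism of $I$ is the identity. The same is true of $E$, so $E\to I$ and $I\to E$ are inverse.
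\end{proof}

\subsection{The comparison map}
We now take $I=E$. The unitors give a natural map $\kappa\colon\R\fun\SSS\to\R\odot\SSS$, which is an isomorphism when either variable is discrete. Put $M_N=\Sc(C_N\odot C_N)$. Let $\Lambda_N$ be the set of all $(k,\lambda,\mu)\in\N_{>0}\times M_N\times M_N$ such that $\lambda\cdot u^k=\mu\cdot v^k$ in $C_N\odot C_N$.

\begin{prop}\label{P:rel}\leavevmode
\begin{enumerate}
\item[(a)] The map $\Delta\odot C_N\colon C_N\odot C_N\to C_N^2\odot C_N$ sends each scalar to the sum of its two copies.
\item[(b)] The prop $C_N\odot C_N$ is the quotient of $(C_N\fun C_N)\sqcup M_N$ by the relations $\lambda\cdot u^k=\mu\cdot v^k$ for $(k,\lambda,\mu)\in\Lambda_N$.
\end{enumerate}
\end{prop}

This is proved in Section~\ref{S:rel}.

\begin{proof}[Proof of Theorem~\ref{T:shape}]
Put $M=M_1$ and $\Lambda=\Lambda_1$. Apply Lemma~\ref{L:erase}(b), for both $\odot$ and $\fun$, to $e\colon C_N\to A$. With Proposition~\ref{P:rel}(b), it shows that $A\odot A$ is the quotient of $(A\fun A)\sqcup M_N$ by the relations in $\Lambda_N$. So $e\odot e$ identifies $M_N$ with $M$ and $\overline{\Lambda_N}$ with $\Lambda$. In particular,
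\begin{equation}\label{E:CN}
C_N\odot C_N=C_N\otimes_{M,\Lambda}C_N.
\end{equation}

For partial maps $f\colon C_N\to\R$ and $g\colon C_N\to\SSS$, and for $m\in M$, put $\{f,g\}_m=(f\odot g)(m)$. This scalar is unchanged if $f$ and $g$ are both precomposed with $e\colon C_{N+1}\to C_N$. It has the following properties in $f$, and likewise in $g$.
\begin{enumerate}
\item[(i)] It vanishes if $f$ factors through a discrete prop $D$, because $D\odot C_N$ is a coproduct of copies of $C_N$ and has no nonzero scalar.
\item[(ii)] If a partial map $h\colon C_N^2\to\R$ restricts to $f$ and $f'$ on the two corollas, then $\{h\Delta,g\}_m=\{f,g\}_m+\{f',g\}_m$. This is Proposition~\ref{P:rel}(a).
\end{enumerate}
By (i) and (ii), permuting the inputs or outputs of $C_N$ does not change $\{f,g\}_m$. We may therefore move the erased colors to the end. So $\{f,g\}_m$ depends only on $m$ and the operations $\phi=f\iota$ and $\psi=g\iota$, and we call it $\{\phi,\psi\}_m$.

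This scalar vanishes on permutations and takes vertical composites to sums. Moreover $\{\phi\circ_h\id_a,\psi\}_m=\{\phi,\psi\}_m$. Indeed, $\phi\circ_h\id_a$ and $\phi$ are represented by partial maps $C_{N+1}\to C_N\sqcup E\to\R$ which differ only on $E$, and all scalars of $(C_N\sqcup E)\odot C_{N+1}$ lie in the summand $C_N\odot C_{N+1}$. Every horizontal composite is a vertical composite of permutations and operations of the form $\phi\circ_h\id$. So $\{\phi,\psi\}_m$ is additive in each of $\phi$, $\psi$ and $m$.

Applying $f\odot g$ to the relations of \eqref{E:CN} shows that these scalars satisfy \eqref{E:interchange}. Thus $\kappa$ and $\br{\phi,\psi}_m\mapsto\{\phi,\psi\}_m$ define a natural map $\R\otimes_{M,\Lambda}\SSS\to\R\odot\SSS$. It is an isomorphism when a variable is discrete, and for $\R=\SSS=C_N$ by \eqref{E:CN}. By Lemma~\ref{L:erase}(b) it is an isomorphism for all pairs of corollas. Both sides preserve colimits in each variable, so it is always an isomorphism.
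\end{proof}

\section{The monoidal structures on \texorpdfstring{$\Prop$}{Prop}}

We return to $\otimes=\otimes_{M,\Lambda}$. By Lemma~\ref{L:center}, the only possible unitors are the identifications of Proposition~\ref{P:closed}. Call a natural isomorphism
\[ a\colon(\R_1\otimes\R_2)\otimes\R_3\to\R_1\otimes(\R_2\otimes\R_3) \]
\emph{normalized} if it is the identity whenever one variable is $E$. Every associator is normalized, by the coherence theorem \cite[VII.2]{maclane}. Conversely, a normalized isomorphism satisfies the triangle axiom, and it satisfies the pentagon axiom whenever one variable is $E$.

\subsection{Triple products}
Let $\mathcal Q$ be obtained from $\R_1\fun\R_2\fun\R_3$ by adjoining, at each color of each factor, the scalars and relations of Definition~\ref{D:product} for the other two factors. Fix operations $\phi_i$ of $\R_i$. For $i\in\{1,2,3\}$, let $j<j'$ be the other two indices. Let $s_i(m)$ be the sum of the copies of $\br{\phi_j,\phi_{j'}}_m$ at the letters of $s\phi_i$, and define $t_i(m)$ in the same way using $t\phi_i$.

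By Proposition~\ref{P:closed}, $(\R_1\otimes\R_2)\otimes\R_3$ is obtained from $\mathcal Q$ by adjoining the scalars $\br{\br{\phi_1,\phi_2}_m,\phi_3}_n$, additive in all five arguments, and imposing two more families of relations. If we abbreviate this scalar to $m\otimes n$, they are
\begin{align}
\lambda\otimes m+k(t_1+s_2)(m)&=\mu\otimes m+k(s_1+t_2)(m),\tag{L1}\\
m\otimes\lambda+ks_3(m)&=m\otimes\mu+kt_3(m),\tag{L2}
\end{align}
for all $\phi_i$, all $m\in M$ and all $(k,\lambda,\mu)\in\Lambda$. The first comes from the relation which \eqref{E:interchange} imposes on $\Ab(\R_1\otimes\R_2)$. The second is \eqref{E:interchange} for the generator $\br{\phi_1,\phi_2}_m$ and $\phi_3$. The relations \eqref{E:interchange} for the other generators already hold in $\mathcal Q$.

In the same way, $\R_1\otimes(\R_2\otimes\R_3)$ is obtained from $\mathcal Q$ by adjoining the scalars $\br{\phi_1,\br{\phi_2,\phi_3}_n}_m$, again abbreviated to $m\otimes n$, subject to
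\begin{align}
\lambda\otimes m+kt_1(m)&=\mu\otimes m+ks_1(m),\tag{R1}\\
m\otimes\lambda+k(t_2+s_3)(m)&=m\otimes\mu+k(s_2+t_3)(m).\tag{R2}
\end{align}

Let $B^\ell$ be the quotient of $(M\otimes M)\oplus M^6$ by (L1) and (L2), where $s_i$ and $t_i$ now denote the six inclusions of $M$. Define $B^r$ using (R1) and (R2). These are the monoids of scalars of $(A\otimes A)\otimes A$ and $A\otimes(A\otimes A)$. An element $b$ of either one has a well-defined value $b(\phi_1,\phi_2,\phi_3)$ in the corresponding triple product.

Collapsing the $i$th copy of $A$ to $E$ gives homomorphisms $\epsilon_i$ from $B^\ell$ and $B^r$ to $M$. They send $s_i(m)$ and $t_i(m)$ to $m$, and all other generators to $0$. Call $b$ \emph{primitive} if all three $\epsilon_i(b)$ vanish. For invertible $m$, put $d_i(m)=t_i(m)+s_i(-m)$. The primitive elements are then those of the form
\begin{equation}\label{E:primitive}
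w+d_1(m_1)+d_2(m_2)+d_3(m_3),
\end{equation}
with $w\in M\otimes M$ and each $m_i$ invertible. The value of $d_i(m)$ is additive in $\phi_i$, since the middle terms cancel in a vertical composite. So the value of a primitive element is additive in all three operations.

\begin{thm}\label{T:assoc}
Normalized isomorphisms $a$ correspond bijectively to isomorphisms $\alpha\colon B^\ell\to B^r$ which fix all $s_i(m)$ and $t_i(m)$ and commute with the $\epsilon_i$. The isomorphism $a$ fixes the generators of $\mathcal Q$ and satisfies
\begin{equation}\label{E:assoc}
a\br{\br{\phi_1,\phi_2}_m,\phi_3}_n=\alpha(m\otimes n)(\phi_1,\phi_2,\phi_3).
\end{equation}
It is the associator of a monoidal structure if and only if, for four copies of $A$, the two sides of the pentagon agree on all scalars $\br{\br{\br{\iota,\iota}_l,\iota}_m,\iota}_n$.
\end{thm}

The last condition is an equation in $\Sc(A\otimes Z)$, where $Z=A\otimes(A\otimes A)$. This monoid is the quotient of $B^r\oplus B^r\oplus(M\otimes\Ab Z)$ by the relations \eqref{E:interchange} for the pairs $(\iota,z)$ with $z\in B^r$.

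\begin{proof}
Given $\alpha$, the element $\alpha(m\otimes n)$ is primitive. So the right side of \eqref{E:assoc} is additive in all five arguments, and it respects (L1) and (L2). This defines a normalized $a$, whose inverse is defined by $\alpha^{-1}$.

Conversely, let $a$ be normalized. It fixes the generators of $\mathcal Q$, since each comes from a product in which one variable is $E$. Restricting $a$ to the scalars for three copies of $A$ gives an isomorphism $\alpha$ as in the statement. By Lemma~\ref{L:erase}(a), it suffices to prove \eqref{E:assoc} when each $\phi_i$ is the generator of $C_N$.

In that case write the left side as the sum of an element of $M\otimes M$ and of scalars from $\mathcal Q$, with one coefficient $m_c\in M$ for each color $c$ of each factor. Let $c$ be an input and $c'$ an output of the same factor. There is a map $C_N\to NE$ which sends $\iota$ to a permutation and identifies $c$ with $c'$. By naturality it kills the left side of \eqref{E:assoc}. The scalars of the resulting product form the monoid $M^N$, and the coordinate at the image of $c$ gives $m_c+m_{c'}=0$. Thus, in each factor, all output coefficients are equal and all input coefficients are their inverse. So the left side is the value of an element $b\in B^r$ of the form \eqref{E:primitive}. Naturality for the erasing maps $C_N\to A$ gives $b=\alpha(m\otimes n)$.

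The fourfold product is generated by the scalars $\br{\br{\br{\phi_1,\phi_2}_l,\phi_3}_m,\phi_4}_n$ and the images of products in which one variable is $E$. So the pentagon need only be checked on these scalars. Repeated use of \eqref{E:assoc} expands each side as a sum of terms built from the $\phi_i$ and the words $s\phi_i$ and $t\phi_i$, by a calculation which does not depend on the $\phi_i$. Each side is therefore the image of its value for four copies of $\iota$ under $f_1\otimes(f_2\otimes(f_3\otimes f_4))$, where $f_i\colon A\to\R_i$ is the strict functor with $f_i\iota=\phi_i$.
\end{proof}

\begin{example}\label{X:pentagon}
Let $\Lambda=\varnothing$. An automorphism $W$ of $M\otimes M$ defines an isomorphism $\alpha$, and the condition of Theorem~\ref{T:assoc} becomes the pentagon equation
\[ W_{12}W_{23}=W_{23}W_{13}W_{12} \]
on $M^{\otimes3}$. In particular $W=\id$ always gives an associator. If $0$ is the only invertible element of $M$, then every associator arises from some $W$, by \eqref{E:primitive}. If $M$ is free on a set, the associators are thus the bijective solutions of the pentagon equation on that set. This parallels Davydov's description of the associators for $(U,V)\mapsto U\otimes V\otimes M$ on vector spaces \cite{davydov}.
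\end{example}

\subsection{Which products are associative}

\begin{prop}\label{P:necessary}
Suppose that $\Lambda\ne\varnothing$ and that $\otimes$ has an associator. Then $M$ is a group. Moreover, $M$ has an associative ring structure in which $(\mu-\lambda)m=m(\mu-\lambda)=km$ for all $(k,\lambda,\mu)\in\Lambda$ and $m\in M$.
\end{prop}
\begin{proof}
Let $h\colon M\to\{0,\infty\}$ be the homomorphism which vanishes exactly on the invertible elements. Define $H\colon B^r\to\{0,\infty\}$ by sending $s_2(m)$, $t_2(m)$ and $t_3(m)$ to $h(m)$, and all other generators to $0$. It is well defined, since both sides of (R1) go to $0$ and both sides of (R2) go to $h(m)$. It vanishes on primitive elements. Applying $H\alpha$ to (L2) gives $0=h(m)$. So $M$ is a group.

Define $p\colon A\otimes A\to A$ on colors by $i\otimes j\mapsto\min(i,j)$. Let it send $\iota\otimes1$ and $1\otimes\iota$ to $\iota$, the other two edges of the square to $\id_0$, and all scalars to $0$. Then $p(p\otimes A)=p(A\otimes p)a$, since both sides agree on the edges of the cube and kill all scalars. By the pentagon axiom, the maps
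\[ \nu_\T=(p\otimes\T)a^{-1}\colon A\otimes(A\otimes\T)\to A\otimes\T \]
satisfy $\nu_\T(A\otimes\nu_\T)=\nu_\T\nu_{A\otimes\T}$.

The map $p\otimes A$ induces $\rho\colon B^\ell\to M$, which sends $t_1(m)$ and $t_2(m)$ to $m$ and all other generators to $0$. Define a biadditive multiplication by $mn=\rho\alpha^{-1}(m\otimes n)$. Applying $\rho\alpha^{-1}$ to (R1) and (R2) gives the required identities. By \eqref{E:assoc} for $a^{-1}$, every operation $\chi$ of $\T$ satisfies
\[ \nu_\T\br{\iota,\br{\iota,\chi}_n}_m=\br{\iota,\chi}_{mn}. \]
Evaluating $\nu_A(A\otimes\nu_A)=\nu_A\nu_{A\otimes A}$ on $\br{\iota,\br{\iota,\br{\iota,\iota}_n}_m}_l$ now gives $l(mn)=(lm)n$ in $\Sc(A\otimes A)=M$.
\end{proof}

\begin{prop}\label{P:sufficient}
If $(M,K)$ is admissible, then $\otimes_{M,K}$ has an associator.
\end{prop}
\begin{proof}
Case (I) is covered by Example~\ref{X:pentagon}. In case (II), choose a ring structure satisfying \eqref{E:ring}. For $(k,\theta)\in K$, the relations are
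\begin{align*}
\theta\otimes m&=k(d_1-d_2)(m),&m\otimes\theta&=-kd_3(m)&&\text{in }B^\ell,\\
\theta\otimes m&=kd_1(m),&m\otimes\theta&=k(d_2-d_3)(m)&&\text{in }B^r.
\end{align*}
By \eqref{E:ring}, the automorphism of $(M\otimes M)\oplus M^6$ which fixes $M^6$ and sends $m\otimes n$ to $m\otimes n-d_2(mn)$ carries the first line to the second. It therefore induces an isomorphism $\alpha$ as in Theorem~\ref{T:assoc}. Writing $\partial\phi$ for the formal difference $t\phi-s\phi$, we have
\[ a\br{\br{\phi_1,\phi_2}_m,\phi_3}_n=\br{\phi_1,\br{\phi_2,\phi_3}_n}_m-\br{\phi_1,\partial\phi_2\otimes\phi_3}_{mn}. \]
Note that $\partial$ vanishes on scalars. The side of the pentagon with two arrows sends $\br{\br{\br{\phi_1,\phi_2}_l,\phi_3}_m,\phi_4}_n$ to
\begin{multline*}
\br{\phi_1,\br{\phi_2,\br{\phi_3,\phi_4}_n}_m}_l-\br{\phi_1,\partial\phi_2\otimes\br{\phi_3,\phi_4}_n}_{lm}\\
-\br{\phi_1,\br{\phi_2,\partial\phi_3\otimes\phi_4}_{mn}}_l+\br{\phi_1,\partial\phi_2\otimes\partial\phi_3\otimes\phi_4}_{l(mn)}.
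\end{multline*}
The side with three arrows gives the same four terms, with $(lm)n$ as the last subscript. These agree because the ring is associative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:shape}, a biclosed structure has unit $E$ and product $\otimes_{M,\Lambda}$, and we may take $\Lambda$ saturated. If $\Lambda$ is empty, we are in case (I). Otherwise Proposition~\ref{P:necessary} and Lemma~\ref{L:arf} put us in case (II). Uniqueness follows from Lemmas~\ref{L:nat} and~\ref{L:arf}, since the empty set is saturated for every $M$. The converse is given by Propositions~\ref{P:closed} and~\ref{P:sufficient}.
\end{proof}

\subsection{Braidings}

\begin{prop}\label{P:braid}
Let $(M,K)$ be admissible. Suppose that $M$ is a group, generated by the elements $\theta$ with $(k,\theta)\in K$ for some $k$. Then $\otimes_{M,K}$ has exactly one associator. Its braidings correspond to the automorphisms $\tau$ of $M$ such that $(k,\theta)\mapsto(k,-\tau\theta)$ maps $K$ onto itself. A braiding is a symmetry exactly when $\tau^2=\id$. In particular, $\tau=-\id$ gives a symmetry.
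\end{prop}
\begin{proof}
By (L1) and the hypothesis, every $m\otimes n$ is a sum of scalars from $\mathcal Q$. So triple products are generated by the images of products in which one variable is $E$. This proves that the associator is unique.

Apply Lemma~\ref{L:nat} to $\Lambda$ and $\Lambda^{\mathrm{rev}}$. It shows that natural isomorphisms $\R\otimes\SSS\to\SSS\otimes\R$ correspond to the automorphisms $\tau$ in the statement, and send $\br{\phi,\psi}_m$ to $\br{\psi,\phi}_{\tau m}$. They are the identity when one variable is $E$. So both hexagons commute when one variable is $E$, and therefore always. The square of the braiding corresponds to $\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arf}]
We have $\Sc(A\otimes_{M,K}A)=M$, and $(0,K)$ is admissible for every Arf submonoid $K\subset\N$. Apply Theorem~\ref{T:main} and Proposition~\ref{P:braid}.
\end{proof}

\subsection{The Hackney--Robertson product}

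\begin{proof}[Proof of Theorem~\ref{T:unique}]
We may assume that $\odot=\otimes_{M,K}$. By Lemma~\ref{L:nat} there is exactly one natural transformation to $\otimes_{0,\N}=\HR$. It fixes the generators of $\R\fun\SSS$ and kills all the scalars $\br{\phi,\psi}_m$. So it commutes with the unitors, and by \eqref{E:assoc} with the associators.

The implication from (a) to (b) is the result of \cite{hr} quoted in the introduction. The Boardman--Vogt product of categories is their cartesian product, so (b) implies (c). For the same reason, under (a) the map in (d) is obtained by applying $F$ to a fully faithful functor, so (d) holds.

Assume (c). Then $M=\Sc(A\odot A)=0$, and the parallel unary operations $u$ and $v$ are equal. So $1\in K$ by Lemma~\ref{L:arf}, and $K=\N$. This gives (a).

Assume (d), and let $j$ be the generating isomorphism of $J$. Faithfulness gives $u(j,\iota)=v(j,\iota)$ and $\Sc(J\odot A)=0$. The two operations are distinct in $J\fun A$, as one sees by counting occurrences of the generator $sj\otimes\iota$. They have one input and the prop is balanced, so $K$ has an element of degree $1$. Hence $M$ is a group. Since $\Ab J=\Z$, we get $0=\Sc(J\odot A)=M\otimes\Z=M$. Again $K=\N$, which gives (a).
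\end{proof}

\appendix

\section{The product of two corollas}

We prove Propositions~\ref{P:gen} and~\ref{P:rel} by subdividing a square. Put
\[ X=C_N\odot C_N,\qquad Y=C_N^L\odot C_N^L,\qquad\delta=\Delta\odot\Delta\colon X\to Y. \]
Each color of $Y$ has a \emph{position} in $\{0,\dots,L\}^2$, given by its two levels. Since $\odot$ preserves colimits in each variable, $Y$ is glued from $L^2$ copies of $X$. We call them \emph{cells} and index them by the unit squares $q=[x-1,x]\times[y-1,y]$.

Put $\pi_q=\pi_x\odot\pi_y\colon Y\to X$. Then $\pi_q\delta=\id$, and $\pi_q$ is the identity on the cell $q$. On any other cell it has the form $f\odot g$, where $f$ or $g$ factors through the discrete prop $NE$.

\subsection{Generators}\label{S:gen}

\begin{proof}[Proof of Proposition~\ref{P:gen}]
The prop $\R\odot\SSS$ is generated by the images of products of corollas. By Lemma~\ref{L:erase}(b), each of these is generated by the image of some $X$ under $e\odot e'$. This functor preserves scalars. It sends the copy of $E\odot C_N$ at a color into the corresponding copy in its target, or to the identity of the empty word, and likewise in the other variable. So it suffices to treat $X$.

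Send the generators of one factor to identities in $E$ and apply \eqref{E:counit}. This gives two maps $Y\to C_N^L$, which record the two coordinates of a position. In particular $Y$ is balanced, and so is $X$.

Let $z$ be an operation of $X$ with $n$ inputs. Write $\delta z$ as a vertical composite of permutations and operations $w\circ_h\id$, with each $w$ in a single cell. Every intermediate word has $n$ letters. An operation of $C_N^L$ matches its inputs with its outputs without decreasing levels. So whenever the multiset of first coordinates changes along the composite, its sum increases. This happens at most $nL$ times, and the same is true for second coordinates. Hence at most $2nL+1$ pairs of multisets occur, and at most $n^2(2nL+1)$ positions occur.

A factor $w$ which is not a scalar has an input at a corner of its cell. So at most $4n^2(2nL+1)$ cells contain such a factor. Choose $L$ so that this number is less than $L^2$, and let $q$ be a cell containing no such factor. Under $\pi_q$, the factors from $q$ become scalars. The factors from the other cells land in images of $NE\odot C_N$ or $C_N\odot NE$. Since $z=\pi_q\delta z$, the proposition follows.
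\end{proof}

\subsection{Relations}\label{S:rel}
From now on the unit is $E$. Put $M=\Sc X$ and
\[ \widetilde X=(C_N\fun C_N)\sqcup M,\qquad\widetilde Y=(C_N^L\fun C_N^L)\sqcup\bigoplus_qM. \]
The map $\widetilde X\to X$ is bijective on colors, and it is surjective by Proposition~\ref{P:gen}. Write $z\sim z'$ if $z$ and $z'$ have the same image. Let $\approx$ be the congruence on $\widetilde X$ generated by the relations in $\Lambda_N$. It is contained in $\sim$, and we must show that they are equal.

Since $\kappa$ is an isomorphism when a variable is discrete, $Y$ is the quotient of $\widetilde Y$ by one copy of $\sim$ in each cell. We lift $\pi_q$ to a map $\widetilde Y\to\widetilde X$ using $\pi_x\fun\pi_y$ and the projection onto the $q$th summand $M$. On any cell other than $q$, this lift factors through the map from $X$ to $NE\odot C_N$ or $C_N\odot NE$. Indeed, these props agree with the corresponding products for $\fun$ and have no nonzero scalars. So on such a cell the lift identifies operations which are related by $\sim$.

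\begin{proof}[Proof of Proposition~\ref{P:rel}(a)]
Every scalar of $Y$ comes from $\bigoplus_qM$, and the maps $\pi_q$ recover its coordinates. Since $\pi_q\delta=\id$, we have
\begin{equation}\label{E:diagonal}
\delta(m)=(m,\dots,m).
\end{equation}
Take $L=2$ and apply $C_N^2\odot\pi_1$.
\end{proof}

The prop $C_N^L\fun C_N^L$ is free, so its operations are graphs. Joining the $i$th input of each vertex to its $i$th output divides such a graph into \emph{strands}, one for each input. The positions along a strand form a monotone lattice path. A strand also has a constant \emph{label} $(i,j)\in\{1,\dots,N\}^2$, which records its place within a level of each factor.

An operation of $\widetilde X$ has \emph{type $u$} if all its strands follow the path $(0,0),(1,0),(1,1)$. It has \emph{type $v$} if they all follow $(0,0),(0,1),(1,1)$. In either case we call it \emph{pure}.

\begin{lem}\label{L:pure}
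If $z$ has type $u$, $z'$ has type $v$, and $z\sim z'$, then $z\approx z'$.
\end{lem}
\begin{proof}
Let $\Omega$ be the common set of inputs. If it is empty, then $z=z'$. Otherwise, each strand of a pure operation meets one vertex $\iota\otimes c$ and one vertex $a\otimes\iota$. These vertices define partitions of $\Omega$ into \emph{rows} and \emph{columns}, respectively. A row has labels $(1,j),\dots,(N,j)$, and a column has labels $(i,1),\dots,(i,N)$. Apart from its scalar, a pure operation is determined by its type, its two partitions, and the bijection from inputs to outputs given by its strands.

The map $X\to E\odot E=E$ which sends both generators to identities shows that $z$ and $z'$ have the same bijection. For $\sigma\in\Sigma_N$, consider the map $C_N\to NE$ which joins input $i$ to output $\sigma(i)$. It induces a map from $X$ to the free prop $NE\odot C_N$, under which $z$ and $z'$ have the same image. Taking $\sigma=\id$ shows that they have the same columns. By symmetry they have the same rows.

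Let $\Sigma_N$ act on $\Omega$ within each row, by permuting the first labels. For general $\sigma$, two inputs $\omega$ and $\omega'$ enter the same vertex of the image of $z'$ exactly when they lie in the same column. They enter the same vertex of the image of $z$ exactly when $\sigma\omega$ and $\sigma\omega'$ lie in the same column. So $\Sigma_N$ permutes the columns.

The orbit of a column covers exactly the $N$ rows which meet it. Hence $\Omega$ is a disjoint union of $k$ arrays of size $N\times N$, each closed under rows and columns. After the same permutations of inputs and outputs, we therefore have $z=\lambda\cdot u^k$ and $z'=\mu\cdot v^k$. The triple $(k,\lambda,\mu)$ lies in $\Lambda_N$ by definition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rel}(b)]
Let $z\sim z'$ have $n$ inputs. We show that $z\approx z'$ by induction on $n$. For $n=0$ we have $z=z'$, by the definition of $M$.

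Take $L=5$. By \eqref{E:diagonal}, the map $\Delta\fun\Delta$ and the diagonal of $M$ lift $\delta$ to a map $\widetilde X\to\widetilde Y$, and the lifts still satisfy $\pi_q\delta=\id$. Since $\delta z$ and $\delta z'$ agree in $Y$, there is a chain
\[ \delta z=z_0,\ z_1,\ \dots,\ z_r=\delta z' \]
in $\widetilde Y$, each step of which uses a relation $w\sim w'$ in one cell. Call the step \emph{full} if $w$ has $n$ inputs.

All the operations $\pi_qz_i$ lie in the $\sim$-class of $z$. A step in a cell other than $q$ does not change $\pi_qz_i$. A step in $q$ which is not full does not change its $\approx$-class, by induction. So the $\approx$-class of $\pi_qz_i$ can change only at a full step in $q$.

Consider the two cells
\[ q_1=[1,2]\times[3,4],\qquad q_2=[3,4]\times[1,2]. \]
If one of them has no full step, then projecting to it gives $z\approx z'$. So assume that both have full steps.

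Immediately before and after a full step in $q_1$, every strand visits a corner of $q_1$. Strands begin and end at corners of the large square, so each of them runs from $(0,0)$ to $(5,5)$. The map $\pi_{q_2}$ sends every corner of $q_1$ to $(0,1)$. Hence $\pi_{q_2}z_i$ has type $v$ at these moments. In the same way, $\pi_{q_1}z_i$ has type $u$ immediately before and after a full step in $q_2$. So the $\sim$-class of $z$ contains operations of both types. By Lemma~\ref{L:pure}, all its pure operations lie in a single $\approx$-class.

Take the first full step which lies in $q_1$ or $q_2$, and project the chain up to that step to the other of these two cells. This shows that $z$ is $\approx$-equivalent to a pure operation. The last such step shows the same for $z'$. Therefore $z\approx z'$.
\end{proof}

\end{document}
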